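\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usetikzlibrary{decorations.pathreplacing}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue}

\newcommand{\imax}{i_{\text{max}}}
\newcommand{\M}{\mathcal{M}}
\newcommand*{\abs}[1]{\lvert #1\rvert}

\newtheorem{thr}{Theorem}
\newtheorem{lem}[thr]{Lemma}
\newtheorem{prop}[thr]{Proposition}
\newtheorem{cor}[thr]{Corollary}

\title{Short proofs for the minimum number of maximal independent sets in twin-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is twin-free if its vertices have pairwise different open neighbourhoods. Cambie and Wagner proved sharp bounds on how few maximal independent sets such a graph can have, for arbitrary graphs, bipartite graphs and trees. We give short, self-contained proofs of their three main theorems. For arbitrary graphs, a direct count yields both the bound and the unique extremal graph, without the theorem on Helly families used in the original proof. The lemma behind this count also covers bipartite graphs. For trees, where the result is due to Taletski\u{\i} and Malyshev, we give an induction whose only base cases are the paths on two and four vertices.
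\end{abstract}

\section{Introduction}

\subsection{History on the number of maximal independent sets}

We write $\imax(G)$ for the number of inclusion-maximal independent sets of a graph $G$. Its largest value for a given order was found by Miller and Muller~\cite{MillerMuller60} and by Moon and Moser~\cite{MM65}, and Wilf~\cite{Wilf86} solved the same problem for trees. Shorter proofs of these two results were later given by Wood~\cite{W11} and Sagan~\cite{Sagan88}, respectively.

Two vertices $u\ne v$ are \emph{twins} if $N(u)=N(v)$. Adding a twin leaves $\imax$ unchanged, so the natural setting for lower bounds is that of \emph{twin-free} graphs, those without twins. Taletski\u{\i} and Malyshev~\cite{TM20} found the minimum for twin-free trees and described the extremal trees. Cambie and Wagner~\cite{CW24} shortened the proof of the bound for trees, and settled the problem for arbitrary graphs and for bipartite graphs.

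\subsection{The minimum number of maximal independent sets}

We reprove the three main theorems of~\cite{CW24} in full. For $k\ge2$, let $G_k$ consist of a clique $K$ of order $k-1$ and an independent set $L$ which contains, for each non-empty $S\subseteq K$, one vertex with neighbourhood $S$.

\begin{thr}[\cite{CW24}]\label{thr:graphs}
Suppose that $G$ is twin-free, has $n$ vertices, none of them isolated, and satisfies $\imax(G)=k\ge2$. Then $n\le 2^{k-1}+k-2$, with equality if and only if $G\cong G_k$.
\end{thr}

The proof in~\cite{CW24} passes to a graph of maximum order, finds a $k$-clique in it, and encodes the other vertices by a set family. It then quotes Milner's bound for Helly families (see~\cite{Erdos71,CS22}) and the uniqueness theorem of Bollob\'as and Duchet~\cite{BD83} and Mulder~\cite{Mulder83}. Our proof in Section~\ref{sec:graphs} needs neither the reduction nor these theorems, and it uses no induction. It counts complementary pairs of sets.

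The closest earlier work to this count is that of Mulder and Schrijver~\cite{MS79}, who related Helly families closed under complementation to median graphs. Our Lemma~\ref{lem:full} can be derived from their correspondence, and as we recall, the idea of obtaining Milner's bound from such a statement is also theirs. Here the lemma follows from a two-line injection, and one further observation (Lemma~\ref{lem:empty}) gives uniqueness. For another treatment of Milner's theorem, see Mubayi and Verstra\"ete~\cite{MV05}.

\begin{thr}[\cite{CW24}]\label{thr:bip}
A twin-free bipartite graph with $n\ge2$ vertices, none of them isolated, has at least $\lceil n/2\rceil+1$ maximal independent sets. The bound is attained for every $n\ne3$; for $n=3$ there is no such graph.
\end{thr}

The original proof of this theorem is already short, and the one in Section~\ref{sec:bip} is essentially the same. What we add is that its injection works in every graph and is exactly what Theorem~\ref{thr:graphs} needs.

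For the last theorem, define $f$ on \emph{all} integers by
\[
\bigl(f(4),f(5),f(6),f(7),f(8)\bigr)=(3,4,5,6,8),\qquad f(n+5)=3f(n).
\]
Thus $f(n)$ equals $4\cdot3^{n/5-1}$, $5\cdot3^{(n-6)/5}$, $2\cdot3^{(n-2)/5}$, $8\cdot3^{(n-8)/5}$ or $3^{(n+1)/5}$ when $n$ is congruent to $0$, $1$, $2$, $3$ or $4$ modulo $5$, respectively.

\begin{thr}[\cite{TM20,CW24}]\label{thr:trees}
Every twin-free tree $T$ of order $n\ge2$ satisfies $\imax(T)\ge f(n)$. The bound is attained for every $n\ge4$.
\end{thr}

As in~\cite{CW24}, we apply Wilf's recurrence at the end of a longest path, and we arrive at the same three lower bounds. The proof in~\cite{CW24} treats all remaining branches alike. This requires two product inequalities for $f$, an analysis of the branches by their orders, and a check of all trees with $n\le8$. In Section~\ref{sec:trees} we use the fact that all but one of these branches have at most two vertices, which makes those three steps unnecessary.

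Throughout, we use that every independent set extends to a maximal one, and that $\imax$ is multiplicative over disjoint unions.

\section{Twin-free graphs}\label{sec:graphs}

We begin by checking the construction from~\cite{CW24}.

\begin{prop}\label{prop:constr}
The graph $G_k$ is connected and twin-free, has order $2^{k-1}+k-2$, and satisfies $\imax(G_k)=k$.
\end{prop}

\begin{proof}
Connectedness and the order are clear. The vertices of $L$ have different neighbourhoods, all contained in $K$, while the vertices of $K$ are pairwise adjacent and each has a neighbour in $L$. So there are no twins. An independent set contains at most one vertex of $K$, so the maximal ones are $L$ and the $k-1$ sets $\{c\}\cup(L\setminus N(c))$ with $c\in K$.
\end{proof}

The next lemma holds in every graph. For bipartite graphs, the idea appears in~\cite{CW24}.

\begin{lem}\label{lem:trace}
If $I$ is a maximal independent set of $G$, then there are at most $\imax(G)-1$ different sets $N(v)\cap I$ with $v\notin I$.
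\end{lem}

\begin{proof}
Extend the independent set $\{v\}\cup(I\setminus N(v))$ to a maximal independent set $J$. Then $J\neq I$, and $J$ determines $N(v)\cap I$, since $N(v)\cap I=I\setminus J$.
\end{proof}

\subsection{Proof of Theorem~\ref{thr:graphs}}

Let $G$ be as in the theorem, and let $\M$ be the set of its $k$ maximal independent sets. As in~\cite{CW24}, we record which of them contain a given vertex: the \emph{signature} of $v$ is $\sigma(v)=\{I\in\M \mid v\in I\}$. A set of vertices is independent exactly when their signatures have a common element. Hence signatures are non-empty, and
\begin{align}
&\text{two vertices are adjacent if and only if their signatures are disjoint,}\label{eq:adj}\\
&\text{pairwise intersecting signatures have a common element.}\label{eq:helly}
\end{align}
By~\eqref{eq:adj}, the signatures are distinct, as $G$ is twin-free, and differ from $\M$, as no vertex is isolated.

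A \emph{split} is an unordered partition $\{X,X^c\}$ of $\M$ into two non-empty parts. There are $2^{k-1}-1$ splits, and every signature is a part of exactly one of them. Call a split \emph{full} if both parts are signatures, and \emph{empty} if neither is. Counting signatures gives
\begin{equation}\label{eq:count}
n=2^{k-1}-1+\#\{\text{full splits}\}-\#\{\text{empty splits}\}.
\end{equation}

\begin{lem}\label{lem:full}
At most $k-1$ splits are full.
\end{lem}

\begin{proof}
Fix $I\in\M$. Write the full splits as $\{\sigma(u_i),\sigma(v_i)\}$, where $u_i\in I$ and $v_i\notin I$. By~\eqref{eq:adj}, $u_i$ is adjacent to $v_i$. Suppose that $N(v_i)\cap I=N(v_j)\cap I$. Then $v_i$ is adjacent to $u_j$, so $\sigma(v_i)\subseteq\sigma(u_j)^c=\sigma(v_j)$. By symmetry $\sigma(v_i)=\sigma(v_j)$, so $i=j$. Thus the sets $N(v_i)\cap I$ are distinct, and Lemma~\ref{lem:trace} applies.
\end{proof}

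\begin{lem}\label{lem:empty}
If there are disjoint signatures $A,B$ with $\abs{A},\abs{B}\ge2$, then some split is empty.
\end{lem}

\begin{proof}
Choose $X\subseteq\M$ that meets each of $A$ and $B$ in a non-empty proper subset, and let $Y$ be the symmetric difference of $X$ and $A$. Each of $X,X^c,Y,Y^c$ meets both $A$ and $B$. We claim that one of the splits $\{X,X^c\}$ and $\{Y,Y^c\}$ is empty.

If not, there are signatures $C\in\{X,X^c\}$ and $D\in\{Y,Y^c\}$. The sets $X$ and $Y$ are complementary within $A$ and agree within $B$, and complementing either set exchanges these two roles. So, after swapping the names of $A$ and $B$ if necessary,
\[
C\cap D\cap A=\emptyset \qquad\text{and}\qquad C\cap B=D\cap B\neq\emptyset .
\]
Now $A,C,D$ intersect pairwise but have no common element, contradicting~\eqref{eq:helly}.
\end{proof}

By~\eqref{eq:count} and Lemma~\ref{lem:full}, we have $n\le2^{k-1}+k-2$.

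Suppose that equality holds. Then no split is empty. By Lemma~\ref{lem:empty} and~\eqref{eq:helly}, some $I\in\M$ lies in all signatures of size at least $2$. So every signature is either one of the $k-1$ singletons $\{J\}$ with $J\ne I$, or one of the $2^{k-1}-1$ proper subsets of $\M$ containing $I$. As $n=2^{k-1}+k-2$, all of these sets occur. By~\eqref{eq:adj}, the vertices of the first kind form a clique, those of the second kind form an independent set, and a vertex with signature $S\ni I$ is adjacent precisely to the vertices with signature $\{J\}$, $J\in S^c$. Since $S^c$ runs through all non-empty subsets of $\M\setminus\{I\}$, we get $G\cong G_k$. The converse is Proposition~\ref{prop:constr}.\qed

\section{Twin-free bipartite graphs}\label{sec:bip}

\begin{proof}[Proof of Theorem~\ref{thr:bip}]
Let $A$ and $B$ be the bipartition classes, with $\abs{B}\ge\lceil n/2\rceil$. Since no vertex is isolated, $A$ is a maximal independent set. The sets $N(v)\cap A=N(v)$ with $v\in B$ are distinct, so Lemma~\ref{lem:trace} gives $\imax(G)\ge\abs{B}+1$.

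For sharpness, follow~\cite{CW24} and delete a matching of size $\lceil n/2\rceil-1$ from $K_{\lfloor n/2\rfloor,\lceil n/2\rceil}$. For $n\ne3$ this leaves no isolated vertex. It also leaves no twins, because the matching misses at most one vertex of each class. An independent set meeting both classes consists of the ends of a deleted edge, so there are at most $2+(\lceil n/2\rceil-1)$ maximal independent sets. For $n=3$, the only bipartite graph without isolated vertices is a path, whose ends are twins.
\end{proof}

\section{Twin-free trees}\label{sec:trees}

We write $P_m$ for the path of order $m$ and $\abs{T}$ for the order of $T$. If $H$ is an induced subgraph of $G$, then
\begin{equation}\label{eq:mono}
\imax(H)\le\imax(G),
\end{equation}
because every maximal independent set of $H$ is the intersection of $V(H)$ with a maximal independent set of $G$.

The function $f$ is increasing, and for all integers $n$ it satisfies
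\begin{equation}\label{eq:f}
2f(n-3)\ge f(n)\qquad\text{and}\qquad f(n-2)+f(n-4)\ge f(n).
\end{equation}
Since $f(n+5)=3f(n)$, it is enough to look at one period:
\[
\begin{array}{c|ccccc}
n&8&9&10&11&12\\ \hline
f(n)&8&9&12&15&18\\
2f(n-3)&8&10&12&16&18\\
f(n-2)+f(n-4)&8&10&13&15&20
\end{array}
\]

In a tree, twins are leaves with a common neighbour, since two common neighbours would create a cycle. The twins that arise when an edge is cut are easy to remove.

\begin{lem}\label{lem:cut}
Delete an edge from a twin-free tree, let $R$ be one of the two components, and let $r$ be the end of the edge in $R$. If $R$ has twins, then $R-r$ is a twin-free tree of order at least $2$.
\end{lem}

\begin{proof}
Only $r$ has lost a neighbour, so every pair of twins in $R$ contains $r$. Let $r'$ be a twin of $r$. Then $r$ is a leaf of $R$, so $R-r$ is a tree, and it contains $r'$ and its neighbour. Deleting $r$ creates no new twins, because two vertices that are distinguished by adjacency to $r$ are also distinguished by adjacency to $r'$.
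\end{proof}

\subsection{Proof of the lower bound}

We use induction on $n\ge2$. If $T$ contains no path on five vertices, then it is a star or a double star. Being twin-free, it is $P_2$ or $P_4$, and $\imax(P_2)=2=f(2)$, $\imax(P_4)=3=f(4)$.

Otherwise, let $x,y,u,z$ be the first four vertices of a longest path, and root $T$ at the last vertex of this path. All descendants of $u$ are within distance $2$ of $u$. As $T$ is twin-free, they form $a\ge1$ pendent copies of $P_2$, one of which is $yx$, and $\varepsilon\in\{0,1\}$ leaves adjacent to $u$; see Figure~\ref{fig:tree}.

\begin{figure}[h]
\centering
\begin{tikzpicture}[scale=0.9]
\draw (4,0) ellipse (1.5 and 0.8);
\node at (4.4,0) {$R$};
\draw[thick] (-1.5,0.8)--(0,0.8)--(1.5,0)--(3,0);
\draw[thick] (-1.5,-0.8)--(0,-0.8)--(1.5,0);
\draw[thick,dashed] (1.5,0)--(1.5,-1.1);
\foreach \p in {(-1.5,0.8),(0,0.8),(-1.5,-0.8),(0,-0.8),(1.5,0),(3,0),(1.5,-1.1)}
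  {\fill \p circle (0.09);}
\node at (-1.5,1.15) {$x$};
\node at (0,1.15) {$y$};
\node at (1.5,0.35) {$u$};
\node at (3.1,0.3) {$z$};
\node at (-0.75,0.1) {$\vdots$};
\node[right] at (1.6,-1.15) {$\varepsilon$ leaves};
\draw[decorate,decoration={brace,amplitude=4pt}] (-1.9,-0.9)--(-1.9,0.9);
\node[left] at (-2.1,0) {$a$ copies};
\end{tikzpicture}
\caption{The end of a longest path in a twin-free tree.}\label{fig:tree}
\end{figure}

Let $R$ be the component of $T-uz$ containing $z$. It also contains the root, so $\abs{R}\ge2$. Set $R'=R$ and $\delta=0$ if $R$ is twin-free, and $R'=R-z$ and $\delta=1$ if it is not. By Lemma~\ref{lem:cut}, the induction hypothesis applies to $R'$, which has order
\[
m=n-2a-1-\varepsilon-\delta .
\]

Let $U=T-\{x,y\}$. Every maximal independent set of $T$ contains exactly one of $x$ and $y$. Deleting that vertex and its neighbours gives Wilf's recurrence~\cite{Wilf86},
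\begin{equation}\label{eq:wilf}
\imax(T)=\imax(U)+\imax(U-u).
\end{equation}

\textbf{Case 1: $U$ has twins.} By Lemma~\ref{lem:cut} for the edge $yu$, the induction hypothesis applies to $U-u$. From~\eqref{eq:wilf}, \eqref{eq:mono} and~\eqref{eq:f} we obtain
\[
\imax(T)\ge2\,\imax(U-u)\ge2f(n-3)\ge f(n).
\]

\textbf{Case 2: $a=\varepsilon=\delta=1$.} Now $T-z$ is the disjoint union of $P_4$ and $R'$, and $m=n-5$. By~\eqref{eq:mono},
\[
\imax(T)\ge3f(n-5)=f(n).
\]

\textbf{Case 3: $U$ is twin-free and $a\ge\varepsilon+\delta$.} This covers all remaining possibilities. The disjoint union of $R'$ and $a-1$ copies of $P_2$ is an induced subgraph of $U-u$. Using~\eqref{eq:mono}, and then the first inequality of~\eqref{eq:f} $a-1$ times, we find
\[
\imax(U-u)\ge2^{a-1}f(m)\ge f(m+3a-3)=f(n-4+a-\varepsilon-\delta)\ge f(n-4).
\]
Since $\imax(U)\ge f(n-2)$ by induction, \eqref{eq:wilf} and~\eqref{eq:f} give $\imax(T)\ge f(n)$.\qed

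\subsection{The extremal trees}

It remains to show that the bound is attained. Examples were given in~\cite{TM20,CW24}, and one operation suffices to produce them for all orders. Let $T_1$ and $T_2$ be twin-free trees of order at least $2$, and let $\ell_i$ be a leaf of $T_i$ with neighbour $s_i$. Form a tree $T=T_1*T_2$ by joining a new vertex $z$ to $s_1$ and $s_2$. Each leaf of $T$ is a leaf of some $T_i$ with the same neighbour, so $T$ is twin-free. We claim that
\[
\imax(T_1*T_2)=\imax(T_1)\,\imax(T_2).
\]
Indeed, a maximal independent set $I$ of $T$ contains $s_i$ or $\ell_i$ for each $i$, so $I\setminus\{z\}$ is maximal independent in $T-z$. It determines $I$, because $z\in I$ exactly when $s_1,s_2\notin I$. Hence $\imax(T)\le\imax(T-z)$, and~\eqref{eq:mono} gives equality.

The trees $P_4$, $P_2*P_2$, $P_6$, $P_2*P_4$ and $(P_2*P_2)*P_2$ have orders $4,5,6,7,8$ and have $3,4,5,6,8$ maximal independent sets. Passing from a tree $T$ to $T*P_4$ adds five vertices and triples $\imax$. So $f(n)$ is attained for every $n\ge4$, which completes the proof of Theorem~\ref{thr:trees}.\qed

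\section{Further thoughts}

The proof of Theorem~\ref{thr:graphs} also describes the graphs that come close to the bound.

\begin{cor}
Let $G$ be as in Theorem~\ref{thr:graphs}, with $k\ge4$. If $n>7\cdot2^{k-4}+k-2$, then $G$ is isomorphic to an induced subgraph of $G_k$.
\end{cor}

\begin{proof}
Suppose that signatures $A,B$ as in Lemma~\ref{lem:empty} exist. In the proof of that lemma there are $2^k(1-2^{1-\abs{A}})(1-2^{1-\abs{B}})\ge2^{k-2}$ choices for $X$. They fall into disjoint quadruples $\{X,X^c,Y,Y^c\}$, each of which contains an empty split. So at least $2^{k-4}$ splits are empty, and~\eqref{eq:count} and Lemma~\ref{lem:full} give $n\le7\cdot2^{k-4}+k-2$, a contradiction. Hence all signatures of size at least $2$ have a common element, and the last paragraph of the proof of Theorem~\ref{thr:graphs} embeds $G$ in $G_k$.
\end{proof}

Finally, the implication used in~\cite{CW24} can now be reversed. Consider a \emph{Helly family} of subsets of a $k$-set, $k\ge2$, that is, one in which pairwise intersecting members always have a common element. Add all singletons, discard the empty set and the ground set, and join two members when they are disjoint. The resulting graph is twin-free and has no isolated vertices. It has one maximal independent set for each point, formed by the members containing that point. Theorem~\ref{thr:graphs} thus yields Milner's bound $2^{k-1}+k$ for the size of a Helly family, and its proof yields the uniqueness statement of~\cite{BD83,Mulder83}.

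\end{document}
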